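\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HL}{(H2)$_{\mathrm L}$}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof of well-posedness and large deviations\\
for stochastic conservation laws with an obstacle}
\author{Claude}
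\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang proved well-posedness and a Freidlin--Wentzell large deviation
principle for first-order scalar conservation laws with multiplicative noise, a
lower obstacle and a Radon reflection measure. We prove both theorems with one
approximation scheme and one doubling of variables, using neither penalization
nor viscosity. The solution is the increasing limit of obstacle-free evolutions
lifted onto the obstacle at dyadic times. Uniqueness follows from a mollifier
supported in a cone, for which the unfavourable reflection term vanishes
identically. A single deterministic stability result then constructs the
skeleton map and verifies both conditions of the weak convergence criterion.
Existence holds for continuous obstacles, as before. For uniqueness and large
deviations, the obstacle need only be Lipschitz in space instead of $C^2$.
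\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T$ be the unit torus, $T>0$ and $Q_T=\T\times(0,T)$. This paper concerns
the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\mathrm du+\Div A(u)\dd t&=\Phi(u)\dd W+\mathrm d\nu &&\text{in }Q_T,\\
u&\geq\psi &&\text{a.e. in }Q_T,\\
u(0)&=u^0,
\end{aligned}
\right.
\end{equation}
driven by a cylindrical Wiener process $W$. The flux $A$, the noise coefficient
$\Phi$, the obstacle $\psi$ and the bounded datum $u^0\geq\psi(\cdot,0)$ are
given. One looks for $u$ together with a nonnegative measure $\nu$ that keeps
$u$ above $\psi$.

Without an obstacle, the kinetic formulation is due to Lions, Perthame and
Tadmor \cite{LPT}, and the stochastic equation was solved in that framework by
Debussche and Vovelle \cite{DV}; see also \cite{DHV}. Deterministic first-order
obstacle problems were treated by Barth\'elemy \cite{Bar} and L\'evi
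\cite{Levi}, among others. Biswas, Tahraoui and Vallet \cite{BTV} solved a
stochastic obstacle problem under a compatibility condition between the obstacle
and the noise, which gives $\nu$ a density.

The work closest to ours is that of Liu and Zhang \cite{LZ}, who removed this
condition. Building on the barrier substitution of \cite{DL,LZdk}, they require
$f=\one_{u>\xi}$ to satisfy
\[
(\partial_t+a(\xi)\cdot\nabla_x)f
=\delta_{\xi=u}\Phi(u)\dot W-\tfrac12\partial_\xi(G^2\delta_{\xi=u})
+\partial_\xi q+\delta_{\xi=\psi}\,\nu ,
\]
where $a=A'$, $G^2$ is the variance of the noise and $q$ is a nonnegative
measure. We keep their notion of solution and give a shorter proof of their two
main theorems. The first is contained in the following statement.

\begin{thm}[cf. Corollary \ref{cor:unique} and Theorem \ref{thm:exist}]
\label{thm:A}
Under \textbf{Hypotheses (H1)} and \textbf{(H2)}, problem \eqref{eq:main} has a
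kinetic solution in the sense of Definition \ref{def:kin}. Under
\textbf{(H1)} and \textbf{\HL}, two kinetic solutions $(u_1,\nu_1)$,
$(u_2,\nu_2)$ with compatible data $u_1^0,u_2^0$ satisfy, for almost every $t$,
\[
\E\|(u_1(t)-u_2(t))^+\|_{L^1(\T)}\leq\|(u_1^0-u_2^0)^+\|_{L^1(\T)},
\]
and hence $\E\|u_1(t)-u_2(t)\|_{L^1(\T)}\leq\|u_1^0-u_2^0\|_{L^1(\T)}$. Equal
data give $u_1=u_2$ and $\nu_1=\nu_2$ almost surely.
\end{thm}

Hypotheses (H1) and (H2) are those of \cite{LZ}; under (H2) the obstacle is
merely continuous. Hypothesis \HL{} adds that $\psi$ is Lipschitz in $x$. It is
weaker than Hypothesis (H2)$'$ of \cite{LZ}, which asks for two spatial
derivatives. Thus Theorem \ref{thm:A} implies \cite[Theorem 1.1]{LZ}, and it
answers the question in \cite[Remark 4.13]{LZ} of whether less spatial
regularity suffices.

For uniqueness, the symmetric mollifiers of \cite{LZ} leave reflection terms
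that must be cancelled against each other by a Taylor expansion of $\psi$. We
instead average $f_1$ over a cone above a point $(z,\theta)\in\T\times\R$, and
$1-f_2$ over the opposite cone. If the upper cone meets the graph of $\psi$, the
lower one lies beneath that graph, where $1-f_2=0$. So $\nu_1$ contributes
nothing, while $\nu_2$ has a favourable sign. The cone forces $x$ and $\xi$ to
be mollified at the same scale, and the flux term is then handled by the
commutator argument of DiPerna and Lions \cite{DPL}. Multiplying regularized
kinetic functions is Perthame's method \cite{Per}, and one-sided kernels were
used by Imbert and Vovelle \cite{IV} for boundary value problems. The It\^o
terms are treated as in \cite{DV}.

For existence, we run the obstacle-free equation and replace $u$ by
$\max\{u,\psi\}$ at the times $jT2^{-n}$. Projection steps of this kind appear
in the deterministic works \cite{BB,Ber}. Two facts make them efficient here.
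The scheme satisfies the kinetic equation exactly, so one a priori estimate
serves the whole paper. It also increases with $n$, like the penalized solutions
of \cite{LZ}, but this now follows directly from the obstacle-free theory.

\medskip

The second result concerns small noise. Let $u^\eps$ be the solution of
\eqref{eq:main} with $\sqrt\eps\,\Phi$ in place of $\Phi$. Large deviations
without an obstacle were obtained by Mariani \cite{Mar}, for vanishing viscosity
and conservative noise, and by Dong, Wu, Zhang and Zhang \cite{DWZZ} for the
noise considered here. Parabolic obstacle problems were treated by Matoussi,
Sabbagh and Zhang \cite{MSZ}. The next statement implies
\cite[Theorem 1.2]{LZ}.

\begin{thm}[Large deviations; cf. Theorem \ref{thm:ldp}]\label{thm:B}
Under \textbf{Hypotheses (H1)} and \textbf{\HL}, the family $(u^\eps)$ obeys a
large deviation principle in $L^1(0,T;L^1(\T))$ with the good rate function
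\eqref{eq:rate}.
\end{thm}

Like \cite{DWZZ,LZ}, we use the weak convergence method of Budhiraja and Dupuis
\cite{BD}, in the form given in \cite{MSZ}. In \cite{LZ} this step takes three
further approximating equations and several further doublings of variables. We
avoid them by proving the comparison theorem for Young measures, which costs
nothing extra. A weak limit of approximate skeleton solutions is then
automatically the skeleton solution, and the convergence is strong. This is
DiPerna's reduction principle \cite{DiP}, used for stochastic equations in
\cite{DV,DoV}. The paths of the controlled stochastic equation are approximate
skeleton solutions, so the same argument applies to them path by path.

Beyond standard real and stochastic analysis, we quote two results: the
well-posedness of the equation without obstacle (Theorem \ref{thm:free}) and the
abstract large deviation criterion (Theorem \ref{thm:crit}). No result of
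\cite{LZ} is used.

Section \ref{sec:prelim} contains the hypotheses, the definitions and the a
priori estimate. Uniqueness is proved in Section \ref{sec:unique} and existence
in Section \ref{sec:exist}. Section \ref{sec:ldp} states the large deviation
result, Section \ref{sec:skeleton} treats the skeleton equation, and Section
\ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $U$ be a separable Hilbert space with orthonormal basis $(e_k)$, and let
$W=\sum_k\beta_ke_k$ with independent Brownian motions $\beta_k$. The filtration
$(\mathcal F_t)$ is the usual augmentation of the one they generate, so adapted
c\`adl\`ag processes are predictable. A dot denotes the scalar product of $\R^N$
or $U$, and $\|\cdot\|_r$ is the norm of $L^r(\T)$. The bracket
$\langle\cdot,\cdot\rangle$ denotes integration over $\T\times\R$, and $|m|$ is
the total mass of a nonnegative measure $m$. Put
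\[
S_M=\Big\{h\in L^2(0,T;U):\int_0^T|h|^2\dd t\leq M\Big\}.
\]
With the weak topology, $S_M$ is compact and metrizable. Let $\mathcal A_M$ be
the set of predictable processes whose paths lie in $S_M$ almost surely.

Density in $C_c^1$ refers to $C^1$ convergence with supports in a common compact
set. Countable dense families are chosen to contain, for each compact set, a
nonnegative function equal to $1$ on it.

\subsection{Hypotheses}

\begin{description}
\item[Hypothesis (H1)] $A\in C^2(\R;\R^N)$, and for some $C>0$, $p>1$ its
derivative $a$ satisfies
\[
|a(\xi)-a(\zeta)|\leq C(1+|\xi|^{p-1}+|\zeta|^{p-1})|\xi-\zeta|.
\]
Moreover $\Phi(u)e_k=g_k(\cdot,u)$, where $g=\sum_kg_ke_k:\T\times\R\to U$
satisfies
\[
G^2(x,\xi):=|g(x,\xi)|^2\leq D_0(1+\xi^2),\quad
|g(x,\xi)-g(y,\zeta)|^2\leq D_0(|x-y|^2+|\xi-\zeta|^2).
\]
\item[Hypothesis (H2)] $\psi\in C(\T\times[0,T])$, $u^0\in L^\infty(\T)$, and
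$u^0\geq\psi(\cdot,0)$ a.e.
\item[Hypothesis \HL] In addition to (H2), there is $L\geq0$ with
$|\psi(x,t)-\psi(y,t)|\leq L|x-y|$ for all $x,y,t$.
\end{description}
We assume (H1) and (H2) throughout.

\subsection{Definition of kinetic solution}

For $\eps\in[0,1]$ and $h\in\mathcal A_M$, let $P(\eps,h)$ denote the problem
\[
\mathrm du+\Div A(u)\dd t=g(x,u)\cdot(\sqrt\eps\dd W+h\dd t)+\mathrm d\nu,
\qquad u\geq\psi,\qquad u(0)=u^0 .
\]
Thus \eqref{eq:main} is $P(1,0)$. For deterministic $h$, the problem $P(0,h)$ is
the \emph{skeleton equation}, and its solutions are understood to be
deterministic.

By a \emph{kinetic function} we mean $f(x,t,\xi)=\mu_{x,t}((\xi,\infty))$, where
$(\mu_{x,t})$ is a predictable family of probability measures on $\R$ such that
$\mu_t:=\mu_{x,t}(\mathrm d\xi)\dd x=-\partial_\xi f(t)$ satisfies
\begin{equation}\label{eq:mom}
\E\esssup_{t\leq T}\langle\mu_t,|\xi|^r\rangle<\infty
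\qquad\text{for all }r\geq1.
\end{equation}
The case $\mu=\delta_u$ gives $f=\one_{u>\xi}$. We write $\bar f=1-f$ and
$\chi=f-\one_{\xi<0}$, and likewise $f^0=\one_{u^0>\xi}$ and
$\chi^0=f^0-\one_{\xi<0}$. Then
\begin{equation}\label{eq:chi}
|\chi|=\operatorname{sgn}(\xi)\chi,\qquad
\langle\mu_t,|\xi|^r\rangle=r\langle|\chi(t)|,|\xi|^{r-1}\rangle .
\end{equation}
Below, $q$ and $\nu$ are almost surely finite nonnegative random measures on
$\T\times[0,T)\times\R$ and $\T\times[0,T)$. They are predictable, in the sense
that integrating a bounded continuous function over the times in $[0,t]$ gives a
predictable process.

\begin{defn}[Generalized solution]\label{def:gen}
A triple $(f,q,\nu)$ \emph{satisfies the kinetic equation} of $P(\eps,h)$ if,
for every $\varphi\in C_c^1(\T\times[0,T)\times\R)$, almost surely
\begin{equation}\label{eq:kin}
\mathcal L_f(\varphi)=q(\partial_\xi\varphi)-\nu(\varphi|_{\xi=\psi}),
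\end{equation}
where
\begin{align*}
\mathcal L_f(\varphi)={}&\langle\chi^0,\varphi(0)\rangle
+\int_0^T\langle\chi,\partial_t\varphi+a\cdot\nabla_x\varphi\rangle\dd t\\
&+\int_0^T\langle\mu_t,g\varphi\rangle\cdot(\sqrt\eps\dd W+h\dd t)
+\frac\eps2\int_0^T\langle\mu_t,G^2\partial_\xi\varphi\rangle\dd t .
\end{align*}
It is a \emph{generalized solution} if, in addition, $f=1$ a.e. on
$\{\xi<\psi(x,t)\}$.
\end{defn}

\begin{defn}[Kinetic solution]\label{def:kin}
A pair $(u,\nu)$, with $u$ a predictable $L^1(\T)$-valued process, is a
\emph{kinetic solution} of $P(\eps,h)$ if there is $q$ such that:
\begin{enumerate}[label=\textbf{\arabic*.}]
\item $(\one_{u>\xi},q,\nu)$ is a generalized solution; in particular
$u\geq\psi$ a.e.;
\item $\E|\nu|<\infty$, and $\E q(\{|\xi|\geq\ell\})\to0$ as $\ell\to\infty$;
\item $\tau^{-1}\int_0^\tau\|u(t)-u^0\|_1\dd t\to0$ almost surely as
$\tau\downarrow0$.
\end{enumerate}
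\end{defn}

Replacing $\chi,\chi^0$ by $f,f^0$ does not change $\mathcal L_f(\varphi)$, and
mass of $q$ at $t=T$ would not be seen by the equation. Hence this is
\cite[Definition 2.2]{LZ} for $P(1,0)$ and \cite[Definition 5.4]{LZ} for the
skeleton equation.

We shall often use \eqref{eq:kin} at fixed times. For
$\varphi\in C_c^1(\T\times\R)$ set
\begin{align*}
X_\varphi(t)&=\int_0^t\Big(\langle\chi,a\cdot\nabla_x\varphi\rangle
+\frac\eps2\langle\mu_s,G^2\partial_\xi\varphi\rangle\Big)\dd s
+\int_0^t\langle\mu_s,g\varphi\rangle\cdot(\sqrt\eps\dd W+h\dd s),\\
V_\varphi(t)&=-\int_{\{s\leq t\}}\partial_\xi\varphi(x,\xi)\dd q(x,s,\xi)
+\int_{\{s\leq t\}}\varphi(x,\psi(x,s))\dd\nu(x,s),\\
R_\varphi(t)&=\langle f(t)-f^0,\varphi\rangle-X_\varphi(t)-V_\varphi(t).
\end{align*}
The process $X_\varphi$ is continuous. The process $V_\varphi$ is c\`adl\`ag of
finite variation, and may jump at $t=0$ from $V_\varphi(0-)=0$. For
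$\alpha\in C_c^1([0,T))$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int_0^T\alpha'R_\varphi\dd t
=\mathcal L_f(\alpha\varphi)-q(\alpha\partial_\xi\varphi)
+\nu(\alpha\varphi|_{\xi=\psi}).
\end{equation}
The derivatives $\alpha'$ exhaust $C_c([0,T))$, and the products $\alpha\varphi$
span a dense subspace of the test functions. So \eqref{eq:kin} is equivalent to
requiring, for each $\varphi$, that almost surely
\begin{equation}\label{eq:fixed}
\langle f(t)-f^0,\varphi\rangle=X_\varphi(t)+V_\varphi(t)
\qquad\text{for a.e. }t.
\end{equation}

In both \eqref{eq:kin} and \eqref{eq:fixed}, compact support in $\xi$ may be
replaced by boundedness of the first derivatives of $\varphi$. Indeed, multiply
$\varphi$ by a cut-off $\Theta(\xi/\ell)$ and let $\ell\to\infty$. The
$\xi$-derivatives stay uniformly bounded, so dominated convergence applies by
\eqref{eq:mom}, \eqref{eq:chi} and the finiteness of $q$ and $\nu$.

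\subsection{The a priori estimate and the initial trace}

The test functions in the next proof are variants of those in
\cite[Lemmas 4.3 and 4.11]{LZ}. Note that the obstacle constraint is not
assumed.

\begin{lem}\label{lem:apriori}
Let $\eps\in[0,1]$ and $h\in\mathcal A_M$, and let $(f,q,\nu)$ satisfy the
kinetic equation of $P(\eps,h)$. Then, for every $r\geq1$,
\begin{equation}\label{eq:apriori}
\E\Big[\esssup_{t\leq T}\langle\mu_t,|\xi|^r\rangle+|q|+|\nu|\Big]\leq C_r,
\end{equation}
where $C_r\geq1$ depends only on $r,M,T,D_0,\|u^0\|_\infty$ and $\sup|\psi|$. If
$f=\one_{u>\xi}$, then conditions 2 and 3 of Definition \ref{def:kin} hold.
\end{lem}

\begin{proof}
We may take $r$ even. Let $c=1+\sup|\psi|$ and $H(\xi)=(\xi-c)^r$, so that
$H''\geq0$ and $H'(\psi)\leq-1$. Use
$\varphi(\xi)=\int_c^\xi\min\{H'',\ell\}$ in \eqref{eq:fixed} and let
$\ell\to\infty$, by monotone convergence in the $q$ term and by \eqref{eq:mom}
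elsewhere. For a.e. $t$ we obtain
\begin{equation}\label{eq:energy}
\langle\mu_t,H\rangle+\int_{\{s\leq t\}}H''\dd q+\nu(\T\times[0,t])
\leq\int_{\T}H(u^0)\dd x+X_{H'}(t).
\end{equation}
There is no transport term in $X_{H'}$, and $|gH'|+G^2H''\leq C(1+H)$. Let
$Y(t)=1+\esssup_{s\leq t}\langle\mu_s,H\rangle$, and let $Z(t)$ be the supremum
over $[0,t]$ of the absolute value of the martingale part of $X_{H'}$. Then
\[
Y(t)\leq C+C\int_0^t(1+|h|)Y\dd s+Z(t).
\]
Since $\int_0^T|h|\dd s\leq\sqrt{MT}$, Gr\"onwall's lemma gives $Y\leq C(1+Z)$
pathwise. By Doob's inequality, $\E Y(t)^2\leq C+C\int_0^t\E Y(s)^2\dd s$. These
quantities are finite by \eqref{eq:mom}, so $\E Y(T)^2\leq C$, and therefore
$\E\sup_t|X_{H'}(t)|\leq C$. Now \eqref{eq:energy} with $r=2$ bounds
$\E(|q|+|\nu|)$. This proves \eqref{eq:apriori}, and condition 2 follows by
dominated convergence.

For condition 3, let $b\in C^1(\T)$ with $b>\psi(\cdot,0)$, and take
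$\varphi=2(\xi-b(x))$ in \eqref{eq:fixed}. For small $t$ we have
$\psi(\cdot,s)<b$ on $[0,t]$, hence $V_\varphi(t)\leq0$. Thus, for a.e. small
$t$,
\[
\|u(t)-b\|_2^2\leq\|u^0-b\|_2^2+X_\varphi(t).
\]
As $X_\varphi(t)\to0$, the essential upper limit of $\|u(t)-u^0\|_2$ at $t=0$ is
at most $2\|u^0-b\|_2$. Mollifying $u^0$ and adding small constants gives a
sequence of admissible $b$ that converges to $u^0$ in $L^2$.
\end{proof}

\section{Uniqueness of kinetic solutions}\label{sec:unique}

\begin{thm}[Comparison]\label{thm:comp}
Assume \textbf{(H1)} and \textbf{\HL}. Let $\eps\in[0,1]$ and let $h\in S_M$ be
deterministic. Let $(f_i,q_i,\nu_i)$, $i=1,2$, be generalized solutions of
$P(\eps,h)$ with data $u_i^0$. Then, for almost every $t$,
\begin{equation}\label{eq:comp}
\E\langle f_1(t),\bar f_2(t)\rangle
\leq\exp\Big(\sqrt{D_0}\int_0^t|h|\dd s\Big)\|(u_1^0-u_2^0)^+\|_1 .
\end{equation}
\end{thm}

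\begin{proof}
\textbf{Step 1: the kernel.} Fix smooth probability densities $\phi_1$ on
$\R^N$ and $\phi_2$ on $\R$, supported in the unit ball and in $(L,L+1)$
respectively. For $0<\gamma<1/4$, regard
\[
\phi(x,\xi)=\gamma^{-N-1}\phi_1(x/\gamma)\phi_2(\xi/\gamma)
\]
as a function on $\T\times\R$. It is supported in the cone $\{\xi>L|x|\}$. We
have $(\phi*\phi)(x,\xi)=\rho(x)\kappa(\xi)$ with probability densities
$\rho,\kappa$ such that
\[
\operatorname{supp}\rho\subset\{|x|\leq2\gamma\},\qquad
\operatorname{supp}\kappa\subset(0,C\gamma),\qquad
\|\nabla\rho\|_1+\sup\kappa\leq C/\gamma .
\]
Here and below, $C$ does not depend on $\gamma$. For
$w=(z,\theta)\in\T\times\R$ put
\begin{align*}
\phi_w(x,\xi)&=\phi(x-z,\xi-\theta),&F_1(t,w)&=\langle f_1(t),\phi_w\rangle,\\
\phi^w(y,\zeta)&=\phi(z-y,\theta-\zeta),&
F_2(t,w)&=\langle\bar f_2(t),\phi^w\rangle,
\end{align*}
and define $F_i^0$ in the same way from the initial data. Note that
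\begin{equation}\label{eq:conv}
\int\phi_w(x,\xi)\phi^w(y,\zeta)\dd w=\rho(x-y)\kappa(\xi-\zeta).
\end{equation}
The $F_i$ take values in $[0,1]$ and are Lipschitz in $w$, with a constant that
depends only on $\phi$. Also $\partial_\theta F_1\leq0\leq\partial_\theta F_2$.

By \eqref{eq:fixed}, for fixed $w$ the function $F_i(\cdot,w)$ agrees a.e. with
the c\`adl\`ag semimartingale $F_i^0+X_i+V_i$. Here $(X_1,V_1)$ is
$(X_{\phi_w},V_{\phi_w})$ for the first solution, and $(X_2,V_2)$ is
$(-X_{\phi^w},-V_{\phi^w})$ for the second. Apply this to a countable dense set
of $w$ and use the Lipschitz bound. It follows that, almost surely, the
essential right and left limits in time $F_i^\pm(t,w)$ exist for all $(t,w)$; we
set $F_i^-(0,\cdot)=F_i^0$. They are jointly measurable, being limits of time
averages, and they inherit the bounds and the monotonicity in $\theta$.

If $\theta<\psi(z,t)$, then on the support of $\phi^w$ we have
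$\zeta<\theta-L|z-y|<\psi(y,t)$. The obstacle constraint thus gives
$F_2(t,w)=0$ for a.e. such $t$. Since $\psi$ is continuous in time,
\begin{equation}\label{eq:cone}
F_2^+(t,w)=0\qquad\text{whenever }\theta<\psi(z,t).
\end{equation}

\textbf{Step 2: the measures.} For fixed $w$, It\^o's product formula reads
\begin{equation}\label{eq:product}
\begin{aligned}
F_1^+F_2^+(t)={}&F_1^0F_2^0+\int_0^tF_2\dd X_1+\int_0^tF_1\dd X_2+[X_1,X_2]_t\\
&+\int_{[0,t]}F_2^+\dd V_1+\int_{[0,t]}F_1^-\dd V_2 .
\end{aligned}
\end{equation}
The choice of $F_2^+$ and $F_1^-$ accounts for all jumps, including one at time
$0$. The stochastic integrals have bounded integrands and mean zero. We take
expectations and integrate in $w$. For the transport terms, Fubini's theorem
applies because
$(1+|\xi|^p)f_1(x,s,\xi)\bar f_2(y,s,\zeta)\one_{0<\xi-\zeta<C\gamma}$ is
integrable by \eqref{eq:chi}. For the other terms it applies by
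\eqref{eq:apriori}.

The second line of \eqref{eq:product} contributes a nonpositive amount. Indeed,
after an integration by parts in $\theta$, the functions integrated against
$q_1$ and $q_2$ are
\[
-\int F_2^+\,\partial_\xi\phi_w\dd w=-\int\phi_w\,\partial_\theta F_2^+\dd w\leq0,
\qquad
\int F_1^-\,\partial_\zeta\phi^w\dd w=\int\phi^w\,\partial_\theta F_1^-\dd w\leq0 .
\]
The integrand for $\nu_2$ is $-F_1^-(s,w)\phi^w(y,\psi(y,s))\leq0$. The
integrand for $\nu_1$ is
\[
F_2^+(s,w)\,\phi_w(x,\psi(x,s))=0 :
\]
if the second factor is nonzero, then
$\theta<\psi(x,s)-L|x-z|\leq\psi(z,s)$, and the first factor vanishes by
\eqref{eq:cone}.

\textbf{Step 3: the continuous terms.} Let
$\eta(\lambda)=\int(\lambda-\sigma)^+\kappa(\sigma)\dd\sigma$, so that
\[
\lambda^+-C\gamma\leq\eta(\lambda)\leq\lambda^+,\qquad
0\leq\eta'(\lambda)\leq\one_{\lambda>0},\qquad\eta''=\kappa .
\]
Introduce the probability measure
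$\mathrm d\pi_t=\rho(x-y)\mu^1_{x,t}(\mathrm d\xi)\mu^2_{y,t}(\mathrm d\zeta)
\dd x\dd y$. By \eqref{eq:conv},
\[
D(t):=\int F_1F_2(t,w)\dd w=\int\eta(\xi-\zeta)\dd\pi_t .
\]
Let $D^0$ be the same quantity for the initial data. To compute the first line
of \eqref{eq:product}, use \eqref{eq:conv}, the identities
\begin{align*}
\int\kappa(\xi-\zeta)\bar f_2(y,s,\zeta)\dd\zeta
&=\int\eta'(\xi-\zeta)\,\mu^2_{y,s}(\mathrm d\zeta),\\
\int\kappa(\xi-\zeta)f_1(x,s,\xi)\dd\xi
&=\int\eta'(\xi-\zeta)\,\mu^1_{x,s}(\mathrm d\xi),
\end{align*}
and their derivatives in $\xi$ and $\zeta$ respectively. The two It\^o
corrections and the bracket combine into a square. For a.e. $t$ we get
\begin{equation}\label{eq:D}
\E D(t)\leq D^0+\E\int_0^t\big(I^{\rm quad}+I^h+I^{\rm flux}\big)\dd s,
\end{equation}
where
\begin{align*}
I^{\rm quad}&=\frac\eps2\int\kappa(\xi-\zeta)|g(x,\xi)-g(y,\zeta)|^2\dd\pi_s,\\
I^h&=\int\eta'(\xi-\zeta)\big(g(x,\xi)-g(y,\zeta)\big)\cdot h(s)\dd\pi_s,\\
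I^{\rm flux}&=\int f_1(x,s,\xi)\bar f_2(y,s,\zeta)\kappa(\xi-\zeta)
\big(a(\xi)-a(\zeta)\big)\cdot\nabla\rho(x-y)\dd\xi\dd\zeta\dd x\dd y .
\end{align*}
By (H1) and the properties of $\rho,\kappa,\eta$,
\[
I^{\rm quad}\leq C\gamma,\qquad
I^h\leq\sqrt{D_0}\,|h(s)|\,\big(C\gamma+D(s)\big).
\]
Since $\int\nabla\rho(x-y)\dd y=0$, we may replace $\bar f_2(y,s,\zeta)$ by
$\bar f_2(y,s,\zeta)-\bar f_2(x,s,\zeta)$ in $I^{\rm flux}$. Moreover,
$\int\kappa(\xi-\zeta)|a(\xi)-a(\zeta)|\dd\xi\leq C\gamma(1+|\zeta|^{p-1})$ and
$\gamma\|\nabla\rho\|_1\leq C$. Hence $|I^{\rm flux}|\leq C\Delta_\gamma(s)$,
where
\[
\Delta_\gamma(s)=\sup_{|z|\leq2\gamma}\int(1+|\zeta|^{p-1})
|\chi_2(x+z,s,\zeta)-\chi_2(x,s,\zeta)|\dd x\dd\zeta .
\]

\textbf{Step 4: the limit $\gamma\to0$.} Gr\"onwall's lemma and \eqref{eq:D}
give, for a.e. $t$,
\[
\E D(t)\leq\exp\Big(\sqrt{D_0}\int_0^t|h|\dd s\Big)
\Big(D^0+C\gamma+C\,\E\int_0^T\Delta_\gamma\dd s\Big).
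\]
Translations are continuous in $L^1$, so $\Delta_\gamma\to0$ for a.e.
$(\omega,s)$. The convergence is dominated, by \eqref{eq:mom} and
\eqref{eq:chi}. Finally,
\[
\int(\xi-\zeta)^+\dd\pi_t
=\int\rho(x-y)f_1(x,t,\xi)\bar f_2(y,t,\xi)\dd\xi\dd x\dd y,
\]
so $|D(t)-\langle f_1(t),\bar f_2(t)\rangle|\leq C\gamma+\Delta_\gamma(t)$. In
the same way $D^0\to\|(u_1^0-u_2^0)^+\|_1$. Letting $\gamma\to0$ along a
sequence proves \eqref{eq:comp}.
\end{proof}

\begin{cor}[Reduction and uniqueness]\label{cor:unique}
In the setting of Theorem \ref{thm:comp}, every generalized solution has the
form $(\one_{u>\xi},q,\nu)$, where $(u,\nu)$ is a kinetic solution. There is at
most one kinetic solution for each datum. For $h=0$, the two inequalities of
Theorem \ref{thm:A} hold.
\end{cor}

\begin{proof}
Comparing a generalized solution with itself gives $f(1-f)=0$ a.e. Thus
$f=\one_{u>\xi}$ with $u=\int\chi\dd\xi$, and $(u,\nu)$ is a kinetic solution by
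Lemma \ref{lem:apriori}. For kinetic solutions,
$\langle f_1,\bar f_2\rangle=\|(u_1-u_2)^+\|_1$. Hence \eqref{eq:comp}, applied
in both orders, gives the two inequalities and the uniqueness of $u$. Taking
$\varphi=\vartheta(x,t)\in C_c^1(\T\times[0,T))$ in \eqref{eq:kin} gives
$\nu(\vartheta)=-\mathcal L_f(\vartheta)$, so $u$ determines $\nu$.
\end{proof}

\section{Existence of kinetic solutions}\label{sec:exist}

In this section $\eps\in(0,1]$ is fixed, $h=0$, and $\psi$ is only continuous.

\subsection{The equation without obstacle}

The following result goes back to \cite{DV}. For random data it is
\cite[Theorem 2.7]{DHV} with zero diffusion matrix, after a shift of time.

\begin{thm}\label{thm:free}
Assume \textbf{(H1)}. Let $s\in[0,T)$, and let $v_s$ be
$\mathcal F_s$-measurable and belong to $L^r(\Omega\times\T)$ for all
$r<\infty$. Then
\[
\mathrm dv+\Div A(v)\dd t=\sqrt\eps\,\Phi(v)\dd W,\qquad v(s)=v_s,
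\]
has a unique kinetic solution on $[s,T]$. In particular $\one_{v>\xi}$ satisfies
\eqref{eq:mom} and \eqref{eq:kin} on this interval, with $\nu=0$ and a finite
predictable kinetic measure. The paths of $v$ are almost surely continuous in
every $L^r(\T)$, $r<\infty$. Two such solutions satisfy
$\E\|v(t)-\tilde v(t)\|_1\leq\E\|v_s-\tilde v_s\|_1$ for all $t\in[s,T]$.
\end{thm}

We call $v$ the \emph{free solution}. For it, both sides of \eqref{eq:fixed} are
right-continuous, so \eqref{eq:fixed} holds at every $t\in[s,T)$. Subtracting
the identity at time $s'$ shows that the restriction of $v$ to $[s',T]$ is the
free solution with datum $v(s')$. The choice $\varphi=1$ shows that
$\E\int v(t)\dd x$ is constant. As in \cite{CT}, the identity
$2\lambda^+=|\lambda|+\lambda$ then turns the contraction into
\[
\E\|(v(t)-\tilde v(t))^+\|_1\leq\E\|(v_s-\tilde v_s)^+\|_1 .
\]
Thus free solutions that are ordered at one deterministic time remain ordered.

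\subsection{The projection scheme}

For $n\geq1$ let $t_j=jT2^{-n}$. On $[t_j,t_{j+1})$, let $u_n$ be the free
solution with datum $u_n(t_j)$, where
\[
u_n(0)=u^0,\qquad u_n(t_j)=\max\{u_n(t_j-),\psi(\cdot,t_j)\}
\quad\text{for }0<j<2^n .
\]

\begin{lem}\label{lem:scheme}
We have $u_n\leq u_{n+1}$. Moreover, there are $q_n,\nu_n$ such that
$(\one_{u_n>\xi},q_n,\nu_n)$ satisfies the kinetic equation of $P(\eps,0)$.
\end{lem}

\begin{proof}
Between consecutive points of the finer grid, $u_n$ and $u_{n+1}$ are both free
solutions. At each such point, either both are lifted to the obstacle or only
$u_{n+1}$ is. The order is preserved in every case, which proves the first claim
by induction.

For real numbers $v<b$ and $\varphi\in C^1(\R)$,
\[
\int_v^b\varphi(\xi)\dd\xi=(b-v)\varphi(b)-\int_v^b(\xi-v)\varphi'(\xi)\dd\xi .
\]
Apply this with $v=v_j(x):=u_n(x,t_j-)$ and $b=\psi_j(x):=\psi(x,t_j)$. It shows
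that the jump of $\langle\one_{u_n>\xi},\varphi\rangle$ at $t_j$ equals the jump
of $V_\varphi$ produced by the nonnegative measures
\[
\nu_n=\sum_{0<j<2^n}(\psi_j-v_j)^+\dd x\,\delta_{t_j}(\mathrm dt),\qquad
\lambda_n=\sum_{0<j<2^n}(\xi-v_j)\one_{v_j<\xi<\psi_j}
\dd x\,\delta_{t_j}(\mathrm dt)\dd\xi .
\]
Let $q_n$ be the sum of $\lambda_n$ and the kinetic measures of the free
solutions, each restricted to the times in $(t_j,t_{j+1}]\cap[0,T)$. Adding the
increments over the intervals to the jumps gives \eqref{eq:fixed}.
\end{proof}

\subsection{Passage to the limit}

\begin{thm}[Existence]\label{thm:exist}
Under \textbf{(H1)} and \textbf{(H2)}, the problem $P(\eps,0)$ has a kinetic
solution $(u,\nu)$, with $u=\sup_nu_n$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:scheme}, the bound \eqref{eq:apriori} holds for
$(u_n,q_n,\nu_n)$ uniformly in $n$. By Fatou's lemma, the predictable process
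$u=\sup_nu_n$ satisfies \eqref{eq:mom}. Since $u_1\leq u_n\leq u$, we have
$u_n\to u$ in every $L^r(\Omega\times Q_T)$, $r<\infty$.

\emph{The constraint.} Fix $t<T$ and $0\leq\vartheta\in C^1(\T)$, and choose $j$
with $t_j\leq t<t_{j+1}$. Then
\[
\int(u(t)-\psi(t_j))\vartheta\dd x\geq\int(u_n(t)-u_n(t_j))\vartheta\dd x
=X^n_\vartheta(t)-X^n_\vartheta(t_j),
\]
where $X^n$ is formed with $u_n$. By \eqref{eq:apriori}, the right-hand side is
$O(2^{-n/2})$ in $L^1(\Omega)$. Letting $n\to\infty$ gives
$\int(u(t)-\psi(t))\vartheta\dd x\geq0$ almost surely. Hence $u\geq\psi$ a.e.

\emph{The measures.} Put $f_n=\one_{u_n>\xi}$ and $f=\one_{u>\xi}$. The strong
convergence gives $\mathcal L_{f_n}(\varphi)\to\mathcal L_f(\varphi)$ in
$L^1(\Omega)$ for each test function with bounded first derivatives. For
$\vartheta(x,t)$ and $\phi(x,t,\xi)$ of class $C_c^1$, and
$\varphi=\int_0^\xi\phi$, equation \eqref{eq:kin} yields
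\[
\nu_n(\vartheta)=-\mathcal L_{f_n}(\vartheta),\qquad
q_n(\phi)=\mathcal L_{f_n}(\varphi)+\nu_n(\varphi|_{\xi=\psi}).
\]
Choose a subsequence along which the $\mathcal L_{f_n}$ terms converge almost
surely for countable dense families of $\vartheta$ and $\phi$. The measures are
nonnegative, so the first identity shows that $\nu_n$ almost surely converges
vaguely to a Radon measure $\nu\geq0$ on $\T\times[0,T)$. The second then shows
that $q_n$ converges vaguely to some $q\geq0$.

Fatou's lemma gives $\E(|q|+|\nu|)<\infty$. The restrictions of $q$ and $\nu$ to
times before $t$ are $\mathcal F_t$-measurable. As the filtration is
right-continuous, their cumulative processes are adapted and c\`adl\`ag, hence
predictable. Finally, \eqref{eq:kin} passes to the limit because $\psi$ is
continuous. So $(f,q,\nu)$ is a generalized solution, and Lemma
\ref{lem:apriori} supplies conditions 2 and 3 of Definition \ref{def:kin}.
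\end{proof}

Together with Corollary \ref{cor:unique}, this proves Theorem \ref{thm:A}.

\section{The large deviation principle}\label{sec:ldp}

From now on \textbf{\HL} is assumed. Fix a Hilbert space $\mathcal U$ into which
$U$ embeds by a Hilbert--Schmidt map, so that $W$ has paths in
$C([0,T];\mathcal U)$. Recall that a family $(Y^\eps)$ in a Polish space
$\mathcal E$ obeys a large deviation principle with good rate function $I$ if
the sets $\{I\leq c\}$, $c<\infty$, are compact and, for every Borel set $B$,
\[
-\inf_{B^\circ}I\leq\liminf_{\eps\to0}\eps\log\PP(Y^\eps\in B)
\leq\limsup_{\eps\to0}\eps\log\PP(Y^\eps\in B)\leq-\inf_{\bar B}I .
\]
We use the following form of the criterion of \cite{BD}.

\begin{thm}[{\cite[Theorem 3.2]{MSZ}}]\label{thm:crit}
Let $\mathcal G^\eps:C([0,T];\mathcal U)\to\mathcal E$, $0\leq\eps\leq1$, be
measurable. Suppose that for every $M<\infty$:
\begin{enumerate}[label=\textup{(\roman*)}]
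\item for every family $(h^\eps)\subset\mathcal A_M$, the distance between
$\mathcal G^\eps(W+\eps^{-1/2}\int_0^\cdot h^\eps)$ and
$\mathcal G^0(\int_0^\cdot h^\eps)$ tends to $0$ in probability as $\eps\to0$;
\item the map $h\mapsto\mathcal G^0(\int_0^\cdot h)$ is continuous from $S_M$ to
$\mathcal E$.
\end{enumerate}
Then $\mathcal G^\eps(W)$ obeys a large deviation principle with the good rate
function
$I(v)=\inf\{\frac12\int_0^T|h|^2\dd t:\mathcal G^0(\int_0^\cdot h)=v\}$, where
$\inf\emptyset=\infty$.
\end{thm}

Take $\mathcal E=L^1(0,T;L^1(\T))=L^1(Q_T)$. For $\eps\in(0,1]$, the kinetic
solution $u^\eps$ of $P(\eps,0)$ is $\mathcal F_T$-measurable. Hence
$u^\eps=\mathcal G^\eps(W)$ almost surely for a Borel map $\mathcal G^\eps$.

\begin{thm}\label{thm:ldp}
Assume \textbf{(H1)} and \textbf{\HL}. For every $h\in L^2(0,T;U)$, the skeleton
equation $P(0,h)$ has a unique kinetic solution $(u^h,\nu^h)$. The family
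$(u^\eps)$ obeys a large deviation principle in $\mathcal E$ with the good rate
function
\begin{equation}\label{eq:rate}
I(v)=\inf\Big\{\frac12\int_0^T|h|^2\dd t:\ h\in L^2(0,T;U),\ u^h=v\Big\}.
\end{equation}
\end{thm}

The first assertion is part of Corollary \ref{cor:skeleton}, and the second is
proved in Section \ref{sec:proof}.

\section{The skeleton equation and its weak--strong continuity}
\label{sec:skeleton}

Fix $M$, the constants $C_r$ of Lemma \ref{lem:apriori}, and a dense sequence
$(\varphi_j)$ in $C_c^1(\T\times\R)$. For a function $u$ on $Q_T$, finite
nonnegative measures $q,\nu$ and $h\in S_M$, all deterministic, define the
\emph{size} and the \emph{residual}
\begin{align*}
\mathcal K(u,q,\nu)&=|q|+|\nu|
+\sum_{r=1}^\infty2^{-r}C_r^{-1}\esssup_{t\leq T}\|u(t)\|_r^r,\\
\mathcal R(u,q,\nu;h)&=\sum_{j=1}^\infty2^{-j}
\min\{1,\|R_{\varphi_j}\|_{L^1(0,T)}\}.
\end{align*}
In this section $R_\varphi$ is always formed with $f=\one_{u>\xi}$, the control
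$h$ and $\eps=0$. Thus $\mathcal R$ measures the failure of the kinetic equation
of $P(0,h)$.

\subsection{Convergence of approximate solutions}

\begin{prop}\label{prop:stab}
Let $h_n\rightharpoonup h$ in $S_M$. Let $(u_n,q_n,\nu_n)$ be deterministic,
with
\[
u_n\geq\psi\ \text{a.e.},\qquad\sup_n\mathcal K(u_n,q_n,\nu_n)<\infty,\qquad
\mathcal R(u_n,q_n,\nu_n;h_n)\to0 .
\]
Then $P(0,h)$ has a kinetic solution $(u^h,\nu^h)$, and $u_n\to u^h$ in
$L^1(Q_T)$.
\end{prop}

\begin{proof}
By uniqueness, it suffices to prove the convergence along a subsequence of any
given subsequence. So we may assume that $f_n=\one_{u_n>\xi}$ converges
weakly-$*$ in $L^\infty$ to some $f$, and that $q_n\to q$ and $\nu_n\to\nu$
vaguely. The limit $f$ takes values in $[0,1]$, is nonincreasing in $\xi$, and
equals $1$ on $\{\xi<\psi\}$. The first identity in \eqref{eq:chi} shows that
the uniform bounds on $\langle|\chi_n(t)|,|\xi|^{r-1}\rangle$ pass to the weak
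limit. Hence $f$ is a kinetic function; let $\mu=-\partial_\xi f$.

The control term is a product of two weakly convergent sequences, so we need
some compactness in time. For each $j$, the functions
\[
\langle f_n(\cdot),\varphi_j\rangle-R^n_{\varphi_j}
=\langle f^0,\varphi_j\rangle+X^n_{\varphi_j}+V^n_{\varphi_j}
\]
are bounded in $BV(0,T)$, because $\int_0^T|h_n|\dd t$, $|q_n|$ and $|\nu_n|$
are bounded. By Helly's theorem they are relatively compact in $L^1(0,T)$. Since
$R^n_{\varphi_j}\to0$ in $L^1(0,T)$, the weak convergence
$\langle f_n,\varphi_j\rangle\to\langle f,\varphi_j\rangle$ is strong in
$L^1(0,T)$. Along a diagonal subsequence it holds for a.e. $t$ and all $j$.

For such $t$, the probability measures $\mu_t^n=-\partial_\xi f_n(t)$ converge
to $\mu_t$ as distributions, hence vaguely. The $U$-valued function $g\varphi_j$
is continuous with compact support, so it is a uniform limit of its
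finite-dimensional projections. Therefore
$\langle\mu_t^n,g\varphi_j\rangle\to\langle\mu_t,g\varphi_j\rangle$ in $U$, and
in $L^2(0,T;U)$ by bounded convergence. Consequently, for
$\alpha\in C_c^1([0,T))$,
\[
\int_0^T\alpha\,\langle\mu^n_t,g\varphi_j\rangle\cdot h_n\dd t\longrightarrow
\int_0^T\alpha\,\langle\mu_t,g\varphi_j\rangle\cdot h\dd t .
\]
The other terms on the right of \eqref{eq:ibp} pass to the limit by weak
convergence, and the left-hand side tends to $0$. So \eqref{eq:kin} holds for
all $\alpha\varphi_j$, and by density for all test functions. Thus $(f,q,\nu)$
is a generalized solution of $P(0,h)$. By Corollary \ref{cor:unique},
$f=\one_{u^h>\xi}$ for a kinetic solution $(u^h,\nu)$.

Since $f$ takes only the values $0$ and $1$,
\[
\|u_n-u^h\|_{L^1(Q_T)}=\int_{Q_T\times\R}|f_n-f|
=\int_{Q_T\times\R}(1-2f)(f_n-f).
\]
The integral over $\{|\xi|\leq\ell\}$ tends to $0$ by weak-$*$ convergence. The
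rest is at most $C/\ell$, by \eqref{eq:chi} with $r=2$.
\end{proof}

\subsection{The controlled equation and the skeleton map}

The small-noise equation supplies approximate solutions, through the usual
Girsanov argument (compare \cite[Lemma 7.1]{LZ}).

\begin{lem}\label{lem:girsanov}
For $\eps\in(0,1]$ let $h^\eps\in\mathcal A_M$ and
$\bar u^\eps=\mathcal G^\eps(W+\eps^{-1/2}\int_0^\cdot h^\eps)$. Then
$\bar u^\eps\geq\psi$ a.e., and there are random measures
$\bar q^\eps,\bar\nu^\eps$ such that
\[
\sup_\eps\E\,\mathcal K(\bar u^\eps,\bar q^\eps,\bar\nu^\eps)<\infty,\qquad
\lim_{\eps\to0}\E\,\mathcal R(\bar u^\eps,\bar q^\eps,\bar\nu^\eps;h^\eps)=0 .
\]
\end{lem}

\begin{proof}
By Girsanov's theorem, $\widetilde W=W+\eps^{-1/2}\int_0^\cdot h^\eps$ is a
cylindrical $(\mathcal F_t)$-Wiener process under a probability $\mathbb Q$
equivalent to $\PP$, and
$\E_{\mathbb Q}(\mathrm d\PP/\mathrm d\mathbb Q)^2\leq e^{M/\eps}$. The solution
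of $P(\eps,0)$ and its two measures are nonanticipating measurable functions of
$W$. Evaluating these functions at $\widetilde W$ gives a triple
$(\bar u^\eps,\bar q^\eps,\bar\nu^\eps)$ that solves $P(\eps,0)$ under
$\mathbb Q$, with driving noise $\widetilde W$.

Since $\sqrt\eps\dd\widetilde W=\sqrt\eps\dd W+h^\eps\dd t$, this triple
satisfies the constraint and equation \eqref{eq:kin} for $P(\eps,h^\eps)$ under
$\PP$. Its moments \eqref{eq:mom} are finite under $\PP$ by the Cauchy--Schwarz
inequality. Lemma \ref{lem:apriori} therefore gives $\E\,\mathcal K\leq C_1+1$.
By \eqref{eq:fixed}, with $\mu=\delta_{\bar u^\eps}$, the skeleton residual is
\[
R_{\varphi_j}(t)=\sqrt\eps\int_0^t\langle\mu_s,g\varphi_j\rangle\cdot\mathrm dW
+\frac\eps2\int_0^t\langle\mu_s,G^2\partial_\xi\varphi_j\rangle\dd s
\]
for a.e. $t$. Both integrands are bounded by deterministic constants, so
$\E\|R_{\varphi_j}\|_{L^1(0,T)}=O(\sqrt\eps)$ for each $j$. Hence
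$\E\,\mathcal R\to0$.
\end{proof}

\begin{cor}\label{cor:skeleton}
For every $h\in S_M$, the problem $P(0,h)$ has a unique kinetic solution
$(u^h,\nu^h)$. The map $h\mapsto u^h$ is continuous from $S_M$ to $L^1(Q_T)$.
\end{cor}

\begin{proof}
Uniqueness is part of Corollary \ref{cor:unique}. For existence, apply Lemma
\ref{lem:girsanov} with $h^\eps=h$. Along some sequence $\eps_n\to0$ the
residuals tend to $0$ almost surely. By Fatou's lemma, the sizes almost surely
have a finite lower limit. Fix one $\omega$ for which both statements and the
constraints hold, and apply Proposition \ref{prop:stab} along a subsequence of
bounded size.

If $h_n\rightharpoonup h$ in $S_M$, the solutions $u^{h_n}$ have residual $0$,
and their sizes are bounded by Lemma \ref{lem:apriori}. Proposition
\ref{prop:stab} gives $u^{h_n}\to u^h$.
\end{proof}

\section{Proof of the large deviation principle}\label{sec:proof}

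\begin{proof}[Proof of Theorems \ref{thm:ldp} and \ref{thm:B}]
Set $\mathcal G^0(\int_0^\cdot h)=u^h$ for $h\in L^2(0,T;U)$, and
$\mathcal G^0=0$ on all other paths. Corollary \ref{cor:skeleton} is condition
(ii) of Theorem \ref{thm:crit}. It also shows that $\mathcal G^0$ is continuous
on each of the compact sets $\{\int_0^\cdot h:h\in S_M\}$, so $\mathcal G^0$ is
Borel.

To prove (i), fix $\delta,B>0$. There is $\sigma>0$ such that, for all
$h\in S_M$ and all deterministic $(u,q,\nu)$ with $u\geq\psi$,
\begin{equation}\label{eq:uniform}
\mathcal K(u,q,\nu)\leq B\ \text{ and }\ \mathcal R(u,q,\nu;h)\leq\sigma
\quad\Longrightarrow\quad\|u-u^h\|_{L^1(Q_T)}\leq\delta .
\end{equation}
Otherwise there would be a sequence with sizes at most $B$, residuals tending to
$0$, and $\|u_n-u^{h_n}\|_{L^1(Q_T)}>\delta$. By compactness of $S_M$ we could
assume $h_n\rightharpoonup h$. Then $u_n\to u^h$ by Proposition \ref{prop:stab},
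while $u^{h_n}\to u^h$ by Corollary \ref{cor:skeleton}, a contradiction.

Now let $(h^\eps)\subset\mathcal A_M$, and apply \eqref{eq:uniform} to almost
every path of the triple in Lemma \ref{lem:girsanov}. By Markov's inequality,
\[
\PP\big(\|\bar u^\eps-u^{h^\eps}\|_{L^1(Q_T)}>\delta\big)
\leq\frac1B\,\E\,\mathcal K(\bar u^\eps,\bar q^\eps,\bar\nu^\eps)
+\frac1\sigma\,\E\,\mathcal R(\bar u^\eps,\bar q^\eps,\bar\nu^\eps;h^\eps).
\]
Letting $\eps\to0$ and then $B\to\infty$ gives (i). Theorem \ref{thm:crit} now
yields the large deviation principle with the rate function \eqref{eq:rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} L. Barth\'elemy, Probl\`eme d'obstacle pour une \'equation
quasi-lin\'eaire du premier ordre, \emph{Ann. Fac. Sci. Toulouse Math.} (5)
\textbf{9} (1988), 137--159.

\bibitem{Ber} F. Berthelin, Numerical flux-splitting for a class of hyperbolic
systems with unilateral constraint, \emph{M2AN Math. Model. Numer. Anal.}
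\textbf{37} (2003), 479--494.

\bibitem{BB} F. Berthelin and F. Bouchut, Weak solutions for a hyperbolic system
with unilateral constraint and mass loss, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} \textbf{20} (2003), 975--997.

\bibitem{BTV} I. H. Biswas, Y. Tahraoui and G. Vallet, Obstacle problem for a
stochastic conservation law and Lewy--Stampacchia inequality, \emph{J. Math.
Anal. Appl.} \textbf{527} (2023), 127356.

\bibitem{BD} A. Budhiraja and P. Dupuis, A variational representation for
positive functionals of infinite dimensional Brownian motion, \emph{Probab.
Math. Statist.} \textbf{20} (2000), 39--61.

\bibitem{CT} M. G. Crandall and L. Tartar, Some relations between nonexpansive
and order preserving mappings, \emph{Proc. Amer. Math. Soc.} \textbf{78} (1980),
385--390.

\bibitem{DHV} A. Debussche, M. Hofmanov\'a and J. Vovelle, Degenerate parabolic
stochastic partial differential equations: quasilinear case, \emph{Ann. Probab.}
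\textbf{44} (2016), 1916--1955.

\bibitem{DV} A. Debussche and J. Vovelle, Scalar conservation laws with
stochastic forcing, \emph{J. Funct. Anal.} \textbf{259} (2010), 1014--1042;
revised version, arXiv:1001.5415.

\bibitem{DiP} R. J. DiPerna, Measure-valued solutions to conservation laws,
\emph{Arch. Rational Mech. Anal.} \textbf{88} (1985), 223--270.

\bibitem{DPL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} \textbf{98} (1989),
511--547.

\bibitem{DWZZ} Z. Dong, J.-L. Wu, R. Zhang and T. Zhang, Large deviation
principles for first-order scalar conservation laws with stochastic forcing,
\emph{Ann. Appl. Probab.} \textbf{30} (2020), 324--367.

\bibitem{DoV} S. Dotti and J. Vovelle, Convergence of approximations to
stochastic scalar conservation laws, \emph{Arch. Ration. Mech. Anal.}
\textbf{230} (2018), 539--591.

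\bibitem{DL} K. Du and R. Liu, Well-posedness of the obstacle problem for
stochastic nonlinear diffusion equations: an entropy formulation,
arXiv:2404.02547.

\bibitem{IV} C. Imbert and J. Vovelle, A kinetic formulation for
multidimensional scalar conservation laws with boundary conditions and
applications, \emph{SIAM J. Math. Anal.} \textbf{36} (2004), 214--232.

\bibitem{Levi} L. L\'evi, Obstacle problems for scalar conservation laws,
\emph{M2AN Math. Model. Numer. Anal.} \textbf{35} (2001), 575--593.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of
multidimensional scalar conservation laws and related equations, \emph{J. Amer.
Math. Soc.} \textbf{7} (1994), 169--191.

\bibitem{LZdk} R. Liu and R. Zhang, Well-posedness of the obstacle problem for
generalized Dean--Kawasaki equation, arXiv:2605.15501.

\bibitem{LZ} R. Liu and R. Zhang, Well-posedness and large deviations for the
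obstacle problem of first-order stochastic conservation laws, arXiv:2607.28238.

\bibitem{Mar} M. Mariani, Large deviations principles for stochastic scalar
conservation laws, \emph{Probab. Theory Related Fields} \textbf{147} (2010),
607--648.

\bibitem{MSZ} A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles
of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.}
\textbf{83} (2021), 849--879.

\bibitem{Per} B. Perthame, Uniqueness and error estimates in first order
quasilinear conservation laws via the kinetic entropy defect measure,
\emph{J. Math. Pures Appl.} \textbf{77} (1998), 1055--1064.

\end{thebibliography}
\end{document}
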